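\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}

\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pa}{\partial}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}

\title{The Johnson filtration is not conjugacy separable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

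\begin{abstract}
Let $J_1\supset J_2\supset\cdots$ be the Johnson filtration of the mapping class group $\Gamma$ of a surface of genus $g\ge 3$ with at most one boundary component.
These groups are known to be residually $p$ for every prime $p$.
We show that this does not extend to conjugacy classes: no finite index subgroup of the Torelli group $J_1$, or of any $J_k$, is conjugacy $p$-separable.
The same holds for the Andreadakis filtration of $\aut(F_n)$ with $n\ge 3$.
If the surface has boundary, $k\ge 5$ and $g\ge 2k-1$, we prove that $J_k$ is not even conjugacy separable.
The main ingredient of the last result is that the mapping class group of a one-holed torus is not closed in the profinite topology of $\Gamma/J_k$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a compact connected oriented surface $\Sigma$ of genus $g$ with at most one boundary component.
Its mapping class group $\Gamma$ acts on the nilpotent quotients of $\pi=\pi_1(\Sigma)$, and the kernels of these actions form the Johnson filtration $J_1\supset J_2\supset\cdots$.
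The first term is the Torelli group and the second is the Johnson kernel.

Elements of these groups can be told apart in very simple quotients.
Grossman \cite{Gro74} proved that $\Gamma$ is residually finite.
By the work of Bass--Lubotzky \cite{BL94} and Hain \cite{Hain97} the Torelli group is residually torsion-free nilpotent, and Paris \cite{Par09} proved that the level $p$ subgroup of $\Gamma$ is residually $p$.
The next question is whether the same quotients also tell conjugacy classes apart.
A group is called \emph{conjugacy separable} if any two non-conjugate elements remain non-conjugate in some finite quotient.
It is \emph{conjugacy $p$-separable} if this quotient can be chosen to be a $p$-group.
The second property holds, for all $p$, in free groups \cite{LS77}, in orientable surface groups \cite{Par09} and in right-angled Artin groups \cite{Toi13}.
By the theorem of Mess \cite{Mess92}, the Torelli group of a closed surface of genus two is free, so it holds there as well.

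In this paper, we show that it fails in all higher genera.

\begin{thm}[For a stronger statement, see Theorem \ref{thm:main1}]
\label{thm:intro1}
Let $g\ge 3$, $k\ge 1$, and let $p$ be a prime.
Then no finite index subgroup of $J_k$ is conjugacy $p$-separable.
In particular, the Torelli group of a closed surface is conjugacy $p$-separable if and only if $g\le 2$.
\end{thm}

The pairs that we construct also become conjugate in the Malcev completion.
Hence they are not distinguished by any rational class function of finite type (Corollary \ref{cor:finitetype}).
We prove the same results for the Andreadakis filtration of the automorphism group of a free group (Theorem \ref{thm:main2}).

Deeper in the filtration, it does not help to allow all finite groups.

\begin{thm}[See Theorem \ref{thm:main3}]
\label{thm:intro2}
Assume that $\Sigma$ has one boundary component, $k\ge 5$ and $g\ge 2k-1$.
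Then $J_k$ is not conjugacy separable.
\end{thm}

In this range $J_k$ is finitely generated, by a theorem of Church--Ershov--Putman \cite{CEP22}.
We have not found either of these two results in the literature.
We do not decide whether $\Gamma$ itself, or $J_k$ with $k\le 4$, is conjugacy separable.

In both theorems, the two elements are $f$ and $hfh^{-1}$, where $f\in J_k$ and $h\in \Gamma$.
The point is to arrange that the image of $h$ in $\Gamma/J_k$ lies in a suitable closure of the image of the centralizer of $f$, but not in that image.
This way of studying conjugacy in a normal subgroup is due to Martino--Minasyan \cite{MM12}.
Minasyan \cite{Min17} used it to characterize the conjugacy $p$-separable subdirect products of two free groups, and Proposition \ref{prop:nilpotent} below is a version of his argument for a fibre product over $\Z$.
For Theorem \ref{thm:intro1}, our task is to place such a fibre product in $J_k$ so that the centralizer stays small.
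Theorem \ref{thm:intro2} rests on the following statement.

\begin{prop}[$=$ Proposition \ref{prop:thin}]
\label{prop:intro}
Assume that $\Sigma$ has one boundary component, $g\ge 3$ and $k\ge 5$.
Let $T\subset\Sigma$ be a one-holed torus, and let $B\subset\Gamma$ be its mapping class group.
Then the closure of the image of $B$ in the profinite topology of $\Gamma/J_k$ contains an element $h\in J_1/J_k$ which preserves the nilpotent quotient of $\pi_1(T)$ of class $k$ and acts on it by a non-inner automorphism.
\end{prop}

The automorphism in question comes from a derivation of degree four.
Such derivations of the free Lie algebra on two generators are familiar from the work of Tsunogai \cite{Tsu95} and Hain--Matsumoto \cite{HM20} on elliptic curves, where they correspond to Eisenstein series.
We only need one of them, and we obtain it directly from the Baker--Campbell--Hausdorff series.

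Section \ref{sec:results} fixes notation and states the results in full.
Section \ref{sec:criteria} contains two general criteria for conjugacy in quotients.
In Section \ref{sec:proofs} we prove the main theorems, assuming Proposition \ref{prop:intro}, which is proved in Section \ref{sec:thin}.

\tableofcontents

\section{Setup and statement of results}
\label{sec:results}

\subsection{The Johnson and Andreadakis filtrations}

For a group $G$, we write $\gamma_1G=G$ and $\gamma_{k+1}G=[G,\gamma_kG]$.
For a compact surface $S$, we denote by $\Mod(S)$ the group of isotopy classes of orientation preserving homeomorphisms which fix $\pa S$ pointwise.
We refer to \cite{FM12, Iva92} for standard facts on these groups.
In particular, we use that a mapping class which commutes with $f$ permutes, up to isotopy, the subsurfaces on which $f$ is pseudo-Anosov.

Let $\Gamma=\Mod(\Sigma)$.
If $\pa\Sigma\neq\emptyset$, we take the base point of $\pi$ on the boundary and put
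\[
J_k=\ker\big(\Gamma\to\aut(\pi/\gamma_{k+1}\pi)\big).
\]
If $\Sigma$ is closed, $J_k$ is the kernel of the outer action on the same quotient.
In both cases $\gamma_kJ_1\subset J_k$, and $J_k$ fixes every conjugacy class of $\pi/\gamma_{k+1}\pi$.

For the free group $F_n$ of rank $n$, the Andreadakis filtration is given by
\[
\mathcal{A}_k=\ker\big(\aut(F_n)\to\aut(F_n/\gamma_{k+1}F_n)\big).
\]
Its first term is the group $\IA_n$.

\subsection{Conjugacy away from an integer}

Let $q\ge 2$ be an integer.
A group is \emph{uniquely $q$-divisible} if the map $x\mapsto x^q$ is bijective.
Examples are finite groups of order prime to $q$, and the groups of rational points of unipotent algebraic groups over $\Q$.

\begin{dfn}
Two elements of a group $N$ are \emph{conjugate away from $q$ in $N$} if their images are conjugate under every homomorphism from $N$ to a uniquely $q$-divisible nilpotent group.
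\end{dfn}

Such elements are conjugate in every finite $p$-quotient of $N$, for every prime $p$ not dividing $q$.

\subsection{The main results}

\begin{thm}
\label{thm:main1}
Let $g\ge 3$, $k\ge 1$ and $q\ge 2$, and let $N$ be a finite index subgroup of $J_k$.
There exist $f,f'\in N$ which are conjugate away from $q$ in $N$, but are not conjugate in $J_k$.
\end{thm}

\begin{thm}
\label{thm:main2}
Let $n\ge 3$, $k\ge 1$ and $q\ge 2$, and let $N$ be a finite index subgroup of $\mathcal{A}_k$.
There exist $f,f'\in N$ which are conjugate away from $q$ in $N$, but are not conjugate in $\mathcal{A}_k$.
\end{thm}

Theorem \ref{thm:intro1} follows from Theorem \ref{thm:main1} by taking $q$ prime to $p$, because the Torelli group of a closed surface is trivial for $g\le 1$ and free for $g=2$.
The group $\IA_2$ is also free, since it consists of inner automorphisms by Nielsen's theorem.
Thus $\IA_n$ is conjugacy $p$-separable if and only if $n\le 2$.

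\begin{thm}
\label{thm:main3}
Assume that $\Sigma$ has one boundary component, $g\ge 3$ and $k\ge 5$.
If $J_k$ is finitely generated, then it is not conjugacy separable.
\end{thm}

By \cite{CEP22}, the group $J_k$ is finitely generated for $k\ge 3$ and $g\ge 2k-1$.
Hence Theorem \ref{thm:main3} implies Theorem \ref{thm:intro2}.

\section{Conjugacy in nilpotent and in finite quotients}
\label{sec:criteria}

\subsection{Nilpotent quotients}

We use localization of nilpotent groups \cite[Chapter I]{HMR75}.
Every nilpotent group $K$ has a universal homomorphism $K\to K[1/q]$ to a uniquely $q$-divisible nilpotent group, and the functor $K\mapsto K[1/q]$ is exact.

\begin{prop}
\label{prop:nilpotent}
Let $u\mapsto u_0$ and $u\mapsto u_1$ be two homomorphisms from a group $\Phi$ to a group $G$, with commuting images.
Given $\eta,\nu\in\Phi$ and $q\ge 2$, put
\begin{equation}
\label{eq:pair}
\varphi=\eta^q\nu,\qquad f=\varphi_0\varphi_1,\qquad f'=\eta_1f\eta_1^{-1}.
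\end{equation}
Then $f$ and $f'$ belong to the subgroup $M$ generated by $\nu_0$, $\nu_1$ and $\eta_0\eta_1$, and they are conjugate away from $q$ in $M$.
\end{prop}

\begin{proof}
Put $d=\eta_0\eta_1$.
We have $f=d^q\nu_0\nu_1\in M$.
The element $\eta_1$ commutes with $\nu_0$ and $d$, and
\[
\eta_1^{\pm1}\nu_1\eta_1^{\mp1}=d^{\pm1}\nu_1d^{\mp1}.
\]
Therefore conjugation by $\eta_1$ restricts to an automorphism $\sigma$ of $M$ which is trivial on the abelianization.
In particular, $f'=\sigma(f)\in M$.

Let $M_c=M/\gamma_{c+1}M$, and form the semi-direct product $\widetilde M_c=M_c\rtimes\Z$ in which a generator $s$ of $\Z$ acts by $\sigma$.
Since $\sigma$ is trivial on all quotients $\gamma_iM/\gamma_{i+1}M$, this group is nilpotent.
Localization gives an exact sequence
\[
1\to M_c[1/q]\to \widetilde M_c[1/q]\to\Z[1/q]\to 1.
\]
The element $s^q\nu_1$ acts on $M_c$ as conjugation by $\varphi_1$, so it commutes with $f$.
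Let $\xi$ be its $q$th root in $\widetilde M_c[1/q]$.
By uniqueness of roots, $\xi$ commutes with $f$.
Moreover, $\xi$ and $s$ have the same image in $\Z[1/q]$, so that $m_c=s\xi^{-1}$ lies in $M_c[1/q]$.
We obtain
\[
f'=sfs^{-1}=m_cfm_c^{-1}.
\]
Every homomorphism from $M$ to a uniquely $q$-divisible nilpotent group factors through $M_c[1/q]$ for some $c$, and the claim follows.
\end{proof}

\begin{rem}
\label{rem:limit}
Again by uniqueness of roots, the elements $m_c$ are compatible as $c$ varies.
Hence, for every subgroup $N$ containing $M$, the elements $f$ and $f'$ are conjugate in the Malcev completion $\varprojlim_c (N/\gamma_cN)\otimes\Q$ and in the pro-$p$ completion of $N$ for all $p\nmid q$.
\end{rem}

\subsection{Finite quotients}

\begin{lem}
\label{lem:finite}
Let $N$ be a finitely generated normal subgroup of a group $G$.
Let $f\in N$, and let $B\subset G$ be a subgroup which commutes with $f$.
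Suppose that the image of $h\in G$ lies in the closure of the image of $B$ in the profinite topology of $G/N$.
Then $f$ and $hfh^{-1}$ are conjugate in every finite quotient of $N$.
\end{lem}

\begin{proof}
Since $N$ is finitely generated, it is enough to consider quotients $N/K$ by characteristic subgroups of finite index.
The kernel $G'$ of $G\to\mathrm{Out}(N/K)$ has finite index and contains $N$.
By assumption, $h=h'b$ with $h'\in G'$ and $b\in B$.
Then $hfh^{-1}=h'fh'^{-1}$, and $h'$ acts on $N/K$ by an inner automorphism.
\end{proof}

\section{Proofs of the main theorems and an application}
\label{sec:proofs}

\subsection{Two copies of a four-holed sphere}

Let $P$ be a disc with three holes.
Denote its outer boundary by $\pa_0$ and its inner boundary components by $\pa_1,\pa_2,\pa_3$.
Choose a point $o\in\pa_0$ and arcs $s_1,s_2,s_3$, disjoint except at $o$, such that $s_i$ joins $o$ to $\pa_i$.
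We compose paths from left to right.
The loops $x_i=s_i\pa_is_i^{-1}$ freely generate $F=\pi_1(P,o)$.

For $u\in\Mod(P)$, define $\lambda_i(u)\in F$ by $u(s_i)=\lambda_i(u)\,s_i$.
Then
\begin{equation}
\label{eq:lambda}
u(x_i)=\lambda_i(u)\,x_i\,\lambda_i(u)^{-1},\qquad
\lambda_i(uv)=u(\lambda_i(v))\,\lambda_i(u).
\end{equation}

Take two copies $P_0$ and $P_1$ of $P$, and glue them along $\pa_1,\pa_2,\pa_3$ by the identity map.
For $g\ge 3$, we recover $\Sigma$ by attaching a connected surface $R$ of genus $g-3$ along the two copies of $\pa_0$.
If $\Sigma$ has a boundary component, it belongs to $R$.
For $u\in\Mod(P)$, let $u_j\in\Gamma$ be the class which acts as $u$ on $P_j$ and as the identity elsewhere.
The homomorphisms $u\mapsto u_0$ and $u\mapsto u_1$ have commuting images.

The following lemma is an instance of the well-known relation between Milnor invariants of pure braids and Johnson homomorphisms (see \cite{GH02}).

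\begin{lem}
\label{lem:double}
If $u\in\gamma_k\Mod(P)$, then $u_0u_1\in J_k$.
If $u\in\gamma_{k+1}\Mod(P)$, then $u_0,u_1\in J_k$.
\end{lem}

\begin{proof}
Let $\mathcal{P}_k$ be the subgroup of those $u$ for which $\lambda_i(u)\in\gamma_kF$ for all $i$.
By \eqref{eq:lambda}, elements of $\mathcal{P}_j$ act trivially on $F/\gamma_{j+1}F$, and hence on $\gamma_kF/\gamma_{j+k}F$.
For $u\in\mathcal{P}_j$ and $v\in\mathcal{P}_k$, this gives
\[
\lambda_i(uv)\equiv\lambda_i(v)\lambda_i(u)\equiv\lambda_i(u)\lambda_i(v)\equiv\lambda_i(vu)\pmod{\gamma_{j+k}F}.
\]
Using \eqref{eq:lambda} once more, we get $u^{-1}v^{-1}uv\in\mathcal{P}_{j+k}$.
Therefore $\gamma_k\Mod(P)\subset\mathcal{P}_k$.

Put the base point of $\Sigma$ in $R$, and join it by arcs in $R$ to the two copies of $o$.
We obtain two homomorphisms $F\to\pi$, denoted by $w\mapsto w^{(0)}$ and $w\mapsto w^{(1)}$, and three loops $y_i=s_i^{(1)}(s_i^{(0)})^{-1}$.
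The group $\pi$ is generated by $\pi_1(R)$ and the elements $x_i^{(1)}$ and $y_i$.
For $u,v\in\Mod(P)$, the class $u_1v_0$ fixes $\pi_1(R)$ and acts by
\[
x_i^{(1)}\mapsto u(x_i)^{(1)},\qquad
y_i\mapsto\lambda_i(u)^{(1)}\,y_i\,\big(\lambda_i(v)^{(0)}\big)^{-1}.
\]
The second assertion follows at once.
For the first, observe that $x_i^{(0)}=y_i^{-1}x_i^{(1)}y_i$.
Hence $w^{(0)}\equiv w^{(1)}$ modulo $\gamma_{k+1}\pi$ for all $w\in\gamma_kF$, and these elements are central modulo $\gamma_{k+1}\pi$.
So $u_1u_0$ fixes all generators modulo $\gamma_{k+1}\pi$ when $u\in\mathcal{P}_k$.
\end{proof}

For $j=1,2$, let $d_j\subset P$ be a simple closed curve which encloses $\pa_j$ and $\pa_3$, chosen so that $d_1$ and $d_2$ meet in two points.
Write $t_c$ for the Dehn twist along a curve $c$, and put
\[
T_j=t_{d_j}t_{\pa_j}^{-1},\qquad \Phi=\langle T_1,T_2\rangle\subset\Mod(P).
\]
We recall the structure of $\Mod(P)$.
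The group $\Phi$ is free on $T_1$ and $T_2$, and $\Mod(P)=\Phi\times\Z^4$, where the second factor is generated by the boundary twists.
The quotient by this factor is the pure mapping class group of the four-punctured sphere, which we identify with $\Phi$.
Each of its elements is either pseudo-Anosov or a power of a Dehn twist.
By the lantern relation, every Dehn twist has a primitive class in $\Phi^{\rm ab}\cong\Z^2$.

Filling in the third hole gives a quotient map $w\mapsto\overline w$ from $F$ to the free group $\overline F$ on $x_1$ and $x_2$.
After this filling, $T_1$ and $T_2$ become isotopic to the identity.
Thus every $u\in\Phi$ acts trivially on $\overline F$ and satisfies $\overline{\lambda_1(u)}=1$.
By \eqref{eq:lambda}, the formula
\[
\mu(u)=\overline{\lambda_3(u)}^{\,-1}
\]
defines a homomorphism $\mu\colon\Phi\to\overline F$.
The arc $s_3$ has algebraic intersection number $\pm1$ with $d_j$, so $\mu(T_j)\equiv x_j^{\pm1}$ modulo $\gamma_2\overline F$.

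Finally, we define an invariant of mapping classes of $\Sigma$.
The two copies of $\pa_0$ are homologous in $R$ modulo $\pa\Sigma$.
Hence the folding map $P_0\cup P_1\to P$ extends to a map $\kappa\colon\Sigma\to P$ which sends $R$ to $\pa_0$.
Consider the closed path
\[
\ell=s_3^{(1)}\,(s_3^{(0)})^{-1}\,s_1^{(0)}\,(s_1^{(1)})^{-1}
\]
in $P_0\cup P_1$.
For $\psi\in\Gamma$, let $\delta(\psi)$ be the conjugacy class in $\overline F/\gamma_{k+1}\overline F$ represented by $\kappa(\psi(\ell))$.
Since $J_k$ fixes all conjugacy classes of $\pi/\gamma_{k+1}\pi$, we have
\begin{equation}
\label{eq:invariance}
\delta(\theta\psi)=\delta(\psi)\qquad\text{for all }\theta\in J_k.
\end{equation}
If $u,v\in\Mod(P)$ and $\rho$ is supported in $R$, then the definition of $\lambda_i$ gives
\begin{equation}
\label{eq:delta}
\delta(u_1v_0\rho)=\text{the class of }\ \overline{\lambda_3(u)\,\lambda_3(v)^{-1}\,\lambda_1(v)\,\lambda_1(u)^{-1}}.
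\end{equation}

\subsection{Proof of Theorem \ref{thm:main1}}

Define $w_1=T_2$ and $w_{i+1}=[T_1,w_i]$.
Then $w_i\in\gamma_i\Phi\setminus\gamma_{i+1}\Phi$.
The elements $w_k$ and $w_{k+1}$ do not commute.
Otherwise they would be powers of a common element, which is impossible because the lower central quotients of $\Phi$ are torsion-free.

By Lemma \ref{lem:double}, we can choose $e\ge 2$ such that for
\[
\eta=w_k^{\,e},\qquad \nu=w_{k+1}^{\,e}
\]
the three elements $\nu_0$, $\nu_1$ and $\eta_0\eta_1$ belong to $N$.
Define $\varphi$, $f$ and $f'$ by \eqref{eq:pair}.
By Proposition \ref{prop:nilpotent}, $f$ and $f'$ lie in $N$ and are conjugate away from $q$ there.
It remains to show that they are not conjugate in $J_k$.

The Lyndon--Sch\"utzenberger theorem \cite{LS62} says that a relation $x^ay^b=z^c$ in a free group, with $a,b,c\ge 2$, forces $x$ and $y$ to commute.
Hence $\varphi=w_k^{\,eq}w_{k+1}^{\,e}$ is not a proper power, and its centralizer in $\Phi$ is $\langle\varphi\rangle$.
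Its class in $\Phi^{\rm ab}$ is divisible by $e$, so $\varphi$ is not a power of a Dehn twist.
Thus $\varphi$ is pseudo-Anosov, and the pseudo-Anosov components of $f$ are exactly $P_0$ and $P_1$.

Suppose that $f'=\theta f\theta^{-1}$ with $\theta\in J_k$.
Then $\psi=\theta^{-1}\eta_1$ commutes with $f$, and so it permutes $P_0$ and $P_1$.
Let $c_1,c_2,c_3\in H_1(\Sigma)$ be the classes of $\pa_1,\pa_2,\pa_3$, oriented as the boundary of $P_1$.
They are linearly independent.
They are fixed by $\eta_1$, and hence by $\psi$.
The oriented boundary components of $P_1$ represent
\[
c_1,\quad c_2,\quad c_3,\quad -c_1-c_2-c_3,
\]
and those of $P_0$ represent the negatives of these classes.
These eight classes are distinct.
Therefore $\psi$ preserves $P_0$, $P_1$ and each of their boundary components.

The restrictions of $\psi$ to $P_0$ and $P_1$ commute with $\varphi$ modulo boundary twists.
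It follows that
\[
\psi=(\varphi^m\tau)_1\,(\varphi^{m'})_0\,\rho,
\]
where $m,m'\in\Z$, the class $\rho$ is supported in $R$, and $\tau$ is a product of twists along $\pa_1,\pa_2,\pa_3$.
We have $\overline{\lambda_3(\tau)}=1$ and $\overline{\lambda_1(\tau)}=x_1^r$ for some $r\in\Z$.
By \eqref{eq:lambda} and \eqref{eq:delta}, the classes $\delta(\psi)$ and $\delta(\eta_1)$ are represented by
\[
\mu(\varphi)^{m'-m}x_1^{-r}\qquad\text{and}\qquad\mu(\eta)^{-1},
\]
respectively.
They are equal by \eqref{eq:invariance}.
Modulo $\gamma_{k+1}\overline F$, the element $\mu(\eta)$ is central and $\mu(\varphi)\equiv\mu(\eta)^q$.
We conclude that
\begin{equation}
\label{eq:contradiction}
\mu(\eta)^{1+q(m'-m)}\equiv x_1^{r}\pmod{\gamma_{k+1}\overline F}.
\end{equation}

The exponent on the left is not zero, because $q\ge 2$.
In the free Lie ring on $x_1$ and $x_2$, the left hand side therefore has leading term a non-zero multiple of $\ad_{x_1}^{k-1}(x_2)$, of degree $k$.
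The right hand side is trivial or has leading term a multiple of $x_1$.
So \eqref{eq:contradiction} is impossible, and the theorem is proved.
\qed

\subsection{Proof of Theorem \ref{thm:main2}}

Write $F_n=A*\langle t\rangle$, where $A$ is free of rank $n-1\ge 2$.
For $u\in A$, let $u_0$ and $u_1$ be the automorphisms which fix $A$ and satisfy
\[
u_0(t)=tu,\qquad u_1(t)=u^{-1}t.
\]
This defines two homomorphisms $A\to\aut(F_n)$ with commuting images.
Clearly $u_0u_1\in\mathcal{A}_k$ for $u\in\gamma_kA$, and $u_0,u_1\in\mathcal{A}_k$ for $u\in\gamma_{k+1}A$.

Define $w_i$ as above, with two free generators of $A$ in place of $T_1$ and $T_2$.
Put $\eta=w_k^{\,e}$ and $\nu=w_{k+1}^{\,e}$, where $e\ge2$ is chosen so that $\nu_0,\nu_1,\eta_0\eta_1\in N$.
The elements $f$ and $f'$ of \eqref{eq:pair} are conjugate away from $q$ in $N$ by Proposition \ref{prop:nilpotent}.
As before, the centralizer of $\varphi$ in $A$ is $\langle\varphi\rangle$.

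Suppose that $\psi=\theta^{-1}\eta_1$ commutes with $f$ for some $\theta\in\mathcal{A}_k$.
Since $f(t)=\varphi^{-1}t\varphi$, the normal form in a free product shows that the fixed subgroup of $f$ is $A$.
Hence $\psi(A)=A$.
As $A$ is a free factor of corank one, this implies $\psi(t)=ut^{\pm1}v$ with $u,v\in A$.
The sign is positive, as one sees from the action on the abelianization.
The equation $f\psi(t)=\psi f(t)$ reads
\[
u\varphi^{-1}\,t\,\varphi v=\psi(\varphi)^{-1}u\,t\,v\,\psi(\varphi).
\]
Therefore $u\varphi u^{-1}=\psi(\varphi)=v^{-1}\varphi v$, and so $vu=\varphi^m$ for some $m\in\Z$.

On the other hand, $\psi(t)\equiv\eta^{-1}t$ modulo $\gamma_{k+1}F_n$.
Setting $t=1$ gives $uv\equiv\eta^{-1}$ modulo $\gamma_{k+1}A$.
Since $\eta$ is central modulo this subgroup, we obtain $\eta^{1+qm}\in\gamma_{k+1}A$.
This is impossible, because $\eta$ has infinite order modulo $\gamma_{k+1}A$.
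\qed

\subsection{An application to class functions of finite type}

Let $I\subset\Q[N]$ be the augmentation ideal of a group $N$.
A function $N\to\Q$ is \emph{of finite type} if its linear extension vanishes on some power of $I$.

\begin{cor}
\label{cor:finitetype}
Let $N$ be as in Theorem \ref{thm:main1} or Theorem \ref{thm:main2}.
Then class functions of finite type do not separate the conjugacy classes of $N$.
\end{cor}

\begin{proof}
The group $1+I/I^c$ is nilpotent and uniquely $q$-divisible.
So the elements $f$ and $f'$ of the theorem are conjugate by a unit in the algebra $\Q[N]/I^c$, for every $c$.
A class function vanishing on $I^c$ defines a trace on this algebra, and hence takes the same value on $f$ and $f'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main3}}

From now on, $\Sigma$ has one boundary component and $g\ge 3$.
Let $T$ be a one-holed torus in the interior of $\Sigma$, let $\Sigma'$ be the closure of its complement, and put $B=\Mod(T)\subset\Gamma$.
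Choose a free basis of $\pi$ whose first two elements $a$ and $b$ generate $\pi_T=\pi_1(T)$, and whose other elements are represented by loops in $\Sigma'$.
Then $B$ preserves $\pi_T$ and fixes the other basis elements.
The kernel of $B\to\SL_2(\Z)$ is generated by the twist along $\pa T$, which acts on $\pi_T$ by an inner automorphism.
Since $\pi_T$ is a retract of $\pi$, the group $\pi_T/\gamma_{k+1}\pi_T$ is a subgroup of $\pi/\gamma_{k+1}\pi$.

\begin{prop}
\label{prop:thin}
Let $k\ge 5$.
There exists $h\in J_1$ with the following properties.
\begin{enumerate}
\item[\rm (i)] The image of $h$ lies in the closure of the image of $B$ in the profinite topology of $\Gamma/J_k$.
\item[\rm (ii)] The class $h$ preserves the subgroup $\pi_T/\gamma_{k+1}\pi_T$ and acts on it by a non-inner automorphism.
\end{enumerate}
\end{prop}

We prove this proposition in Section \ref{sec:thin}.

\begin{proof}[Proof of Theorem \ref{thm:main3}]
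The twists along two essentially intersecting curves which bound subsurfaces of $\Sigma'$ lie in $J_1$, and suitable powers of them generate a free group of rank two.
The $k$th lower central term of this free group is contained in $J_k$.
Thus $J_k\cap\Mod(\Sigma')$ is a non-abelian normal subgroup of $\Mod(\Sigma')$ containing a free group of rank two.
By \cite[Chapter 7]{Iva92}, it contains an element $f$ which is pseudo-Anosov on $\Sigma'$.

The group $B$ commutes with $f$.
Let $h$ be as in Proposition \ref{prop:thin}.
By (i) and Lemma \ref{lem:finite}, the elements $f$ and $hfh^{-1}$ are conjugate in every finite quotient of $J_k$.

Suppose that $hfh^{-1}=\theta f\theta^{-1}$ with $\theta\in J_k$.
Then $\theta^{-1}h$ commutes with $f$, so it preserves $\Sigma'$ and $T$.
Write $\theta^{-1}h=\rho\,\omega$ with $\rho\in\Mod(\Sigma')$ and $\omega\in B$.
Since $\rho$ fixes $T$ pointwise, its restriction to $\pi_T$ is conjugation by an element of $\pi$.
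As $\theta^{-1}h\in J_1$, it follows that $\omega$ acts trivially on $H_1(T)$.
So $\omega$ acts on $\pi_T$ by an inner automorphism.

We see that, modulo $\gamma_{k+1}\pi$, the restriction of $h$ to $\pi_T$ is conjugation by an element of $\pi$.
Applying the retraction $\pi\to\pi_T$, we find that $h$ acts on $\pi_T/\gamma_{k+1}\pi_T$ by an inner automorphism.
This contradicts (ii).
\end{proof}

\section{Proof of Proposition \ref{prop:thin}}
\label{sec:thin}

Let $\mathfrak{n}$ be the rational Malcev Lie algebra of $\pi/\gamma_{k+1}\pi$.
The group $G=\Gamma/J_k$ acts faithfully on $\mathfrak{n}$ and preserves the lattice $\Lambda$ spanned by the logarithms of elements of $\pi$.
For an algebraic subgroup $\bH\subset\GL(\mathfrak{n})$ defined over $\Q$, we write $\bH(\Z)$ for the stabilizer of $\Lambda$ in $\bH(\Q)$.
We write $\bH[m]$ for the subgroup of $\bH(\Z)$ which acts trivially on $\Lambda/m\Lambda$.

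We use the following three theorems.
\begin{enumerate}
\item[(a)] For $g\ge 2$, every finite index subgroup of an arithmetic subgroup of the split group $\Sp_{2g}$ over $\Q$ contains a congruence subgroup \cite{BMS67}.
The same is true, and elementary, for unipotent groups.
\item[(b)] For $g\ge 2$ and every finite dimensional rational representation $V$ of $\Sp_{2g}$, one has $H^1(\Sp_{2g}(\Z),V)=0$ \cite{Rag67, BMS67}.
\item[(c)] (Strong approximation, \cite[Theorem 5.4]{Nori87}.)
Let $\bH$ be connected, simply connected and perfect, and let $\Delta\subset\bH(\Z)$ be a finitely generated Zariski dense subgroup.
Then the closure of $\Delta$ in $\bH(\widehat\Z)$ is open.
In particular, there is an $m_0$ such that $\bH[m_0]\subset\Delta\cdot\bH[m]$ for all $m$.
\end{enumerate}

Let $\bG$ be the Zariski closure of $G$.
The action on $H_1(\Sigma,\Q)$ gives a surjection $\bG\to\Sp_{2g}$ whose kernel $\bU$ is unipotent.
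Choose a Levi decomposition $\bG=\bU\rtimes\bS$ over $\Q$, with $\bS\cong\Sp_{2g}$.
The first part of the next lemma follows an argument of Hain \cite{Hain93}.

\begin{lem}
\label{lem:csp}
The group $J_1/J_k$ has finite index in $\bU(\Z)$.
Every finite index subgroup of $G$ contains $\bG[m]$ for some $m$.
\end{lem}

\begin{proof}
Let $\bU_0\subset\bU$ be the Zariski closure of $J_1/J_k$.
It is normal in $\bG$.
If $\bU_0\neq\bU$, then $V=\bU/\bU_0[\bU,\bU]$ is a non-zero representation of $\Sp_{2g}$.
The map $G\to V\rtimes\Sp_{2g}$ has Zariski dense image and factors through $\Gamma/J_1=\Sp_{2g}(\Z)$.
By (b), this image lies in a conjugate of $\Sp_{2g}$, which is a contradiction.
So $\bU_0=\bU$.
A Zariski dense subgroup of the integral points of a unipotent group has finite index, and the first assertion follows.

The projection of $\Lambda$ to $H_1(\Sigma,\Q)$ is $H_1(\Sigma,\Z)$.
Hence $\bG(\Z)$ and $G$ have the same image $\Sp_{2g}(\Z)$, and $G$ has finite index in $\bG(\Z)$.
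By (a), a finite index subgroup of $G$ contains $\bU[m']$ and $\bS[m']$ for some $m'$.
The projections of $\bG=\bU\rtimes\bS$ to its two factors are morphisms of varieties over $\Q$ which preserve the identity.
Therefore $\bG[m]\subset\bU[m']\cdot\bS[m']$ for all sufficiently divisible $m$.
\end{proof}

Next, we study the action of $B$.
We choose $a$ and $b$ so that $B$ is generated by two Dehn twists $\sigma_1$ and $\sigma_2$, conjugate in $B$, which act by
\[
\sigma_1\colon (a,b)\mapsto(a,ba),\qquad
\sigma_2\colon (a,b)\mapsto(ab^{-1},b).
\]
Both fix $aba^{-1}b^{-1}$.
The group $B$ is the braid group on three strands, and $[B,B]$ is free of rank two.

Let $\widehat L$ be the completed free Lie algebra over $\Q$ on $\alpha=\log a$ and $\beta=\log b$.
The automorphisms $\sigma_i$ are unipotent modulo each term of the degree filtration.
So the derivations $D_i=\log\sigma_i$ are defined on $\widehat L$ and on its completed enveloping algebra.
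Put
\[
E=(\ad\, D_1)^3(D_2).
\]

\begin{lem}
\label{lem:four}
The lowest order homogeneous component $\varepsilon$ of $E$ raises degrees by exactly four, and it is not an inner derivation.
\end{lem}

\begin{proof}
On the abelianization, $D_1$ and $D_2$ act as the two standard nilpotent generators of $\mathfrak{sl}_2$, up to sign.
Hence $E$ acts there by zero.

We have $D_1(a)=0$, $D_2(a)=-a\beta$ and $e^{rD_1}(\beta)=\log(e^\beta e^{r\alpha})$.
It follows that
\[
E(a)=D_1^3D_2(a)=-a\,D_1^3(\beta)=-6\,a\,Z,
\]
where $Z$ is the part of $\log(e^\beta e^\alpha)$ of degree three in $\alpha$.
Every term of $Z$ contains $\beta$.
Expanding
\[
\log(e^\beta e^\alpha)=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\,(e^\beta e^\alpha-1)^j,
\]
we find that the word $\beta\alpha^3$ occurs in the $j$th power with coefficient $\frac16,\frac76,2,1$ for $j=1,2,3,4$.
The word $\beta\alpha^3\beta$ occurs with the same coefficients for $j=2,3,4,5$.
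Their coefficients in $Z$ are therefore
\[
\frac16-\frac7{12}+\frac23-\frac14=0
\qquad\text{and}\qquad
-\frac1{12}+\frac7{18}-\frac12+\frac15=\frac1{180},
\]
respectively.
The part of $Z$ of total degree four is a multiple of $\ad_\alpha^3(\beta)$, so it vanishes by the first equality.
By the second, $Z$ starts in degree exactly five.
The same is then true of $E(\alpha)$.

So $\varepsilon$ has degree $d$ with $1\le d\le 4$.
Since $E$ annihilates $\log(aba^{-1}b^{-1})$, we have $\varepsilon([\alpha,\beta])=0$.
If $d<4$, then $\varepsilon(\alpha)=0$ and $[\alpha,\varepsilon(\beta)]=0$.
Commuting elements of a free Lie algebra are proportional, so $\varepsilon(\beta)=0$, which is absurd.
Thus $d=4$.
If $\varepsilon=\ad\, w$ with $w$ of degree four, then $[w,[\alpha,\beta]]=0$, and $w=0$ for the same reason.
Hence $\varepsilon$ is not inner.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:thin}]
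We regard $D_1$, $D_2$ and $E$ as derivations of $\mathfrak{n}$ which vanish on the logarithms of the other basis elements of $\pi$.
Let $\bH\subset\bG$ be the Zariski closure of the image of $B$.
It is generated by the one-parameter unipotent subgroups $e^{rD_1}$ and $e^{rD_2}$, and it is an extension of $\SL_2$ by a unipotent group.
The derived group $\bH'=[\bH,\bH]$ is also an extension of $\SL_2$ by a unipotent group, so it is connected and simply connected.
The image of the finitely generated group $[B,B]$ is Zariski dense in $\bH'$.

We claim that $\bH'$ is perfect.
The quotient $\bH/[\bH',\bH']$ is connected, solvable and generated by unipotent elements, so it is unipotent.
The image of $B$ in this quotient is a nilpotent group with cyclic abelianization, and is therefore cyclic.
Since this image is Zariski dense, the quotient is abelian.
This proves the claim, and so (c) applies to $\bH'$ and the image of $[B,B]$.

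The derivation $E$ is a commutator in the Lie algebra of $\bH$, so it lies in the Lie algebra of $\bH'$.
By Lemma \ref{lem:four}, it also lies in the Lie algebra of $\bU$.
For a sufficiently divisible integer $r\ge1$, the element $e^{rE}$ belongs to $\bH'[m_0]$, where $m_0$ is given by (c).
Replacing $r$ by a multiple and using Lemma \ref{lem:csp}, we may also assume that $e^{rE}\in J_1/J_k$.
Let $h\in J_1$ be a lift of $e^{rE}$.

By (c), for every $m$ the element $e^{rE}$ agrees with an element of $B$ modulo $\bG[m]$.
By Lemma \ref{lem:csp}, the subgroups $G\cap\bG[m]$ form a basis of neighbourhoods of the identity in the profinite topology of $G$.
This proves (i).

The automorphism $e^{rE}$ preserves the Malcev Lie algebra of $\pi_T/\gamma_{k+1}\pi_T$, and it preserves $\pi/\gamma_{k+1}\pi$.
Since $\pi_T$ is a retract of $\pi$, it preserves the subgroup $\pi_T/\gamma_{k+1}\pi_T$.
Suppose that it acts on this subgroup by an inner automorphism.
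As $k\ge 5$, we may reduce modulo terms of degree at least six and obtain
\[
\mathrm{id}+r\varepsilon\equiv e^{\ad\, w}
\]
for some $w\in\widehat L$.
A free Lie algebra of rank two has trivial center, so the components of $w$ of degree less than four must vanish.
Then $r\varepsilon=\ad\, w_4$, where $w_4$ is the component of degree four.
This contradicts Lemma \ref{lem:four} and proves (ii).
\end{proof}

\end{document}
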